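\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Linear-Time Mesh Smoothing Beyond Quasiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a vertex of a planar mesh can be placed so as to minimize the
maximum angle, or the maximum circumradius, of its $n$ incident triangles in
$O(n)$ expected time, although neither criterion is quasiconvex. The previous
bound was $O(n\log^c n)$. We also remove both exceptions from the linear-time
smoothing theorems of Amenta, Bern, and Eppstein, by proving that
quadrilateral inradii, and exterior solid angles in every dimension, have
convex feasible regions. Linear time is not always possible: mixing maximum
angle with area takes $\Theta(n\log n)$ time, and maximizing the minimum
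dihedral angle of a tetrahedral mesh takes $\Omega(n\log n)$.
\end{abstract}

\section{Introduction}

A finite element mesh is usually improved after it is generated. One way to do
so is {\em smoothing}: an interior vertex moves while its neighbors and the
mesh topology stay fixed. The natural goal is to make the worst of the $n$
incident elements as good as possible.

Matou\v{s}ek, Sharir, and Welzl~\cite{MSW} maximized the minimum angle of the
incident triangles in linear expected time. Amenta, Bern, and
Eppstein~\cite{ABE} extended this to a long list of quality criteria. Their
method, {\em quasiconvex programming} (surveyed in~\cite{E}), applies when
each {\em feasible region}, the set of placements in which one element meets
a given quality bound, is convex.

Their work leaves two kinds of gap. First, two of their three linear-time
theorems carry an exception. They conjectured that feasible regions are convex
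for the inradius of a quadrilateral, and they left open the same question for
the solid angles at the fixed vertices of a simplex in four or more dimensions.
Solid angles are a natural criterion there: Licht~\cite{L} has recently shown
that the minimum solid angle controls shape regularity in every dimension.

Second, the maximum angle~\cite{BA} and the circumradius~\cite{KT}, which
govern interpolation error, have nonconvex feasible regions. For these,
Amenta et al.\ obtained time $O(n\log^c n)$ by parametric search, and
suggested that $O(n\log n)$ or even $O(n)$ might be possible for the maximum
angle. We know of no later improvement. Subsequent work includes maximizing
the minimum angle when the mesh may be retriangulated~\cite{AY}, and
optimizing the position of a vertex along a prescribed line~\cite{RL}.

In this paper we minimize the maximum angle, the maximum circumradius, or a
mixture of the two, in optimal $O(n)$ expected time. Two geometric facts take
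the place of convexity. The convex constraints that matter can be collected
into a constant number of sorted lists without any sorting; and within their
intersection, every line meets only a constant number of the nonconvex
obstacles.

We then prove the conjecture on quadrilateral inradii and settle the question
on solid angles. Finally, we show that the linear bound cannot be extended to
all the criteria considered in~\cite{ABE}. It fails for arbitrary planar
mixtures, where we find the tight bound $\Theta(n\log n)$, and it fails for
dihedral angles.

\section{From Decision to Optimization}

Let $P$ be the star-shaped polygon formed by the neighbors of the moving
point, oriented counterclockwise. For an edge $e$, let $H_e$ be the open
halfplane to its left. The open {\em kernel} $K=\bigcap H_e$ is nonempty.
A {\em criterion} assigns to each edge a semialgebraic function $f_e$ of
constant complexity, equal to $\infty$ outside $H_e$, whose feasible regions
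$\{f_e<t\}$ are open. (We measure an angle $\theta$ by $1-\cos\theta$.)
Put $F=\max f_e$.

We seek $t^*=\inf F$, together with a limit $x^*$ of placements whose values
tend to $t^*$. If $F$ is continuous at $x^*$ then $F(x^*)=t^*$; as
in~\cite{ABE}, the optimum may instead be a degenerate placement. We use the
usual real-number model, in which semialgebraic problems of constant size take
constant time.

We need two known tools.
\begin{description}
\item[Chan's lemma \cite{Chan}.]
Let $T(m)/m$ be nondecreasing, and let problems of constant size be solvable
in constant time. Suppose that for a minimization problem of size $m$ one can,
in time $O(T(m))$, decide whether its value is less than a given $t$, and
express its value as the minimum of the values of $O(1)$ problems of the same
kind of size at most $0.9m$. Then the value can be found in $O(T(m))$ expected
time.
\item[Cuttings \cite{Chz}.]
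Fix $M$ and $\rho>0$. Given $N$ hyperplanes and a simplex in $\R^M$, one can
in $O(N)$ time divide the simplex into $O(1)$ simplices, the interior of each
meeting at most $\rho N$ of the hyperplanes.
\end{description}

Given a set $I$ of at least three edges of $P$, called {\em marked}, form a
closed polygon $P_I$ by replacing each maximal chain of unmarked edges with a
single segment, called a {\em chord}. A {\em subproblem} of size $m=|I|$
consists of $I$, in cyclic order, and an open semialgebraic set $\sigma$ of
constant complexity, such that
\begin{enumerate}
\item[(S1)] $F=\max_{e\in I}f_e$ throughout $\sigma$, and
\item[(S2)] every point of $K\cap\sigma$ is strictly left of every chord.
\end{enumerate}
Its value is $\inf_\sigma F$. We shrink subproblems by comparing constraints
in pairs, as in Megiddo's prune-and-search method~\cite{Meg}. Condition (S2)
ensures that they remain star-shaped.

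\begin{lemma}\label{reduce}
Let $T(m)/m$ be nondecreasing. If for any subproblem and any $t\le\infty$ we
can decide in time $T(m)$ whether $F<t$ somewhere in $\sigma$, then we can
find $t^*$ and $x^*$ in $O(T(n))$ expected time.
\end{lemma}

\begin{proof}
Divide $I$ into $g=\lfloor m/3\rfloor$ consecutive triples $e,e',e''$, with at
most two edges left over. For each triple consider three predicates on $x$:
whether $f_e(x)\ge f_{e'}(x)$, whether $x$ is strictly left of the chord
created by unmarking $e$, and the same for $e'$. These depend on the signs of
at most $s$ polynomials of degree at most $k$, for constants $s$ and $k$.

Map the plane to $\R^M$ by the monomials of degrees $1,\dots,k$, so that
nonconstant polynomials become hyperplanes. Each set $\sigma$ will be the
preimage of an open simplex. Initially all edges are marked and the simplex
contains the image of $P$. Cut the current simplex with $\rho=1/(2s)$. The
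preimages $\sigma'$ of the new open simplices cover $\sigma$ except for a
nowhere dense set, which we may ignore because $\{F<t\}$ is open.

On each $\sigma'$, at least $g/2$ triples have all their predicates constant.
In such a triple one of $f_e,f_{e'}$ is at most the other throughout
$\sigma'$. Unmark its edge, provided that $\sigma'$ is strictly left of the
resulting chord. The edges $e''$ stay marked, so these changes do not
interact, and (S1) and (S2) are preserved.

Suppose the proviso fails for two triples. A point of $K\cap\sigma'$ would see
two disjoint chains of $P$ at angles of at least $\pi$ each, leaving no angle
for the other edges. So in this case $F=\infty$ on $\sigma'$, and we discard
it. Every remaining subproblem has size at most $m-g/2+1$, which is at most
$0.9m$ for $m\ge20$. Chan's lemma now applies, and the constant-size
subproblem that yields $t^*$ also yields $x^*$.
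\end{proof}

\section{Non-quasiconvex Mesh Smoothing in $\R^2$}

Call a criterion {\em anchored} if for each $t\le\infty$ there are
$\theta\le\pi$ and $R\le\infty$, the same for all edges, with the following
property. The feasible region of each edge $e=pq$ consists of the points
$x\in H_e$ such that triangle $xpq$ has all angles less than $\theta$ and
circumradius less than $R$, and $x$ lies in $O(1)$ further open halfplanes,
each bounded by a line through $p$ or $q$. This covers maximum angle,
circumradius, minimum angle at the fixed vertices, and weighted maxima of
these. The feasible regions decompose as follows.

\begin{description}
\item[Angle.]
We may assume $\theta>\pi/3$, as otherwise nothing is feasible. The bounds on
the angles at $p$ and $q$ give two more halfplanes through these points. The
bound at $x$ forbids the {\em angle lens}
$\{x\in H_e\mid\angle pxq\ge\theta\}$, the intersection of $H_e$ with a closed
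disk.

\item[Circumradius.]
For $|pq|\le2R$ let $\varepsilon=\arcsin(|pq|/2R)$, and let $D(pq)$ be the
open disk of radius $R$ that has $p$ and $q$ on its boundary and its center on
or left of $pq$. A point $x$ strictly left of $pq$ is in $D(pq)$ exactly when
$\angle pxq>\varepsilon$. We may assume that every marked edge is shorter than
$2R$. By the law of sines, the circumradius is less than $R$ exactly when
$x\in D(pq)$ and $x$ avoids the {\em radius lens}
$\{x\in H_e\mid\angle pxq\ge\pi-\varepsilon\}$. If $R=\infty$ there are no
disks or radius lenses.
\end{description}

Fix a subproblem and a value $t$. By linear programming~\cite{Meg} we look for
a point strictly left of all edges of $P_I$, and check that $P_I$ winds once
around it. If this fails, then $K\cap\sigma$ is empty by (S2) and the answer
is no. Otherwise $P_I$ is star-shaped, and we construct its open kernel
$K_I\supseteq K\cap\sigma$ in $O(m)$ time~\cite{LP}.

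Our first task is to intersect the halfplanes and disks. For
$0<|xv|\le2R$ define $\alpha_x(v)=\arccos(|xv|/2R)$. If $x$ is strictly left
of $pq$ and within distance $2R$ of both endpoints, we say that $pq$ is
{\em ordered at} $x$ when
$$|\alpha_x(p)-\alpha_x(q)|\le\angle pxq.$$

\begin{lemma}\label{order}
Let $x$ be strictly left of $pq$.
\begin{enumerate}
\item[(a)] If $x\in\overline{D(pq)}$, then $pq$ is ordered at $x$.
\item[(b)] If $pq$ is ordered at $x$, and a closed disk of radius $R$ contains
$x$, $p$, and $q$, then $x\in\overline{D(pq)}$.
\item[(c)] If one closed disk of radius $R$ contains $x$ and $p$ but not $q$,
and another contains $x$ and $q$ but not $p$, then $pq$ is ordered at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\angle pxq$. The inequality $\alpha_x(q)>\alpha_x(p)+\gamma$ is
equivalent to $|xq|<2R\cos(\alpha_x(p)+\gamma)$. This says that $q$ lies
strictly between segment $xp$ and the minor arc of radius $R$ joining $x$ to
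$p$ on the side of $q$. Together with the symmetric statement for $p$, this
shows that $pq$ fails to be ordered exactly when triangle $xpq$ is obtuse at
$p$ or $q$ and has circumradius greater than $R$.

In (a), an obtuse angle at $p$ or $q$ gives $\varepsilon\le\gamma<\pi/2$, so
the circumradius is at most $R$. In (b) we need $\gamma\ge\varepsilon$, which
is clear if $\gamma\ge\pi/2$. Otherwise it suffices that the circumradius be
at most $R$. This holds by orderedness if the triangle is obtuse, and if it is
not, because its circumcircle is its smallest enclosing circle. Part (c)
follows because a closed disk of radius $R$ that contains two points contains
both minor arcs of radius $R$ between them.
\end{proof}

Let $pq$ be a chord, lying between marked edges $e$ and $e'$. Call it
{\em active} if $q\in\overline{D(e)}$ or $p\in\overline{D(e')}$. Let $Q$ be
the intersection of $K_I$, the halfplanes and disks of the marked edges, and
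the disks $D(pq)$ of the active chords. This is an open convex set.

\begin{lemma}\label{Q}
A point $x\in\sigma$ has $F(x)<t$ if and only if it lies in $Q$ and in no lens
of a marked edge. Moreover, if $R<\infty$, every edge of $P_I$ is ordered at
every point of $K_I\cap\overline Q$.
\end{lemma}

\begin{proof}
The ``if'' direction is (S1). For the converse we need only check the disk of
an active chord $pq$. If $F(x)<t$, all edges of $P$ are ordered at $x$ by
Lemma~\ref{order}(a). By (S2), the angles subtended by the edges that $pq$
replaces add up to $\angle pxq$, so $pq$ is ordered at $x$ as well. One of
$\overline{D(e)},\overline{D(e')}$ contains $x$, $p$, and $q$, so
$x\in\overline{D(pq)}$ by Lemma~\ref{order}(b). Since $\sigma\cap\{F<t\}$ is
open, it lies in $D(pq)$ itself. The last claim follows from
Lemma~\ref{order}(a) for marked edges and active chords, and from
Lemma~\ref{order}(c) for the other chords.
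\end{proof}

The treatment of halfplanes in the next proof is in the spirit of Cole and
Goodrich's use of turning angles to compute kernels~\cite{CG}.

\begin{lemma}\label{build}
The boundary of $Q$ can be constructed in $O(m)$ time.
\end{lemma}

\begin{proof}
Write $u(\omega)=(\cos\omega,\sin\omega)$. We treat angles as real numbers,
stored as a direction and a number of full turns. Repeat the edges of $P_I$
periodically, and give each the angle $\nu$ of its outer normal, chosen so that
consecutive values differ by less than $\pi$. For $z\in K_I$, the direction
from $z$ to a vertex $v$ then has a representative $\varphi_z(v)$ within
$\pi/2$ of $\nu$ for both edges at $v$. Along each edge, $\varphi_z$ increases
by the angle that the edge subtends at $z$.

Each halfplane or disk belongs to an edge, and has an endpoint of that edge on
its boundary. Choose one such endpoint as its {\em anchor}. We handle
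halfplanes and disks separately, indexing each kind in the order of the anchors
$v_i$. Let $\omega_i$ be the angle of the outer normal of constraint $i$ at
$v_i$, taken within $\pi$ of the value $\nu$ of its edge. A disk then has
center $c_i=v_i-Ru(\omega_i)$.

For each $w\in\{0,\pi/2,\pi,3\pi/2\}$, list in index order the constraints
with $w\le\omega_i<w+\pi/2$. Every constraint has exactly one periodic copy in
these lists. Only $O(1)$ periods contribute, because
$|\omega_i-\varphi_z(v_i)|<3\pi/2$. From each list we retain the following
members, allowing ties:
\begin{itemize}
\item halfplanes for which $\omega_i$ is a prefix maximum or a suffix minimum;
\item disks for which $c_i\cdot u(w)$ or $c_i\cdot u(w+\pi/2)$ is a prefix
maximum or a suffix maximum.
\end{itemize}
We claim that constraint $j$ is retained if its boundary contains a point
$z\in K_I\cap\overline Q$.

Put $a_i=\varphi_z(v_i)-\alpha_i$ and $b_i=\varphi_z(v_i)+\alpha_i$, where
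$\alpha_i=\pi/2$ for a halfplane and $\alpha_i=\alpha_z(v_i)$ for a disk. Both
sequences are nondecreasing; for disks this is the last part of
Lemma~\ref{Q}. The closure of constraint $i$ contains $z$, which means that
$\cos(\omega_i-\varphi_z(v_i))\ge\cos\alpha_i$, with equality for $i=j$. As
$|\omega_i-\varphi_z(v_i)|<3\pi/2$, we get
$$a_i\le\omega_i\le b_i\le a_i+\pi,\qquad \omega_j\in\{a_j,b_j\}.$$
For halfplanes the claim follows at once. If $\omega_j=b_j$ then
$\omega_i\le b_i\le\omega_j$ for $i<j$, and if $\omega_j=a_j$ then
$\omega_i\ge a_i\ge\omega_j$ for $i>j$.

For disks, rotate so that the list containing $j$ has
$0\le\omega_i\le\pi/2$, and suppose $\omega_j=b_j$. Since
$v_i-z=R(u(a_i)+u(b_i))$, we have
$$\kappa_i:=(c_i-z)\cdot u(0)/R=\cos a_i+\cos b_i-\cos\omega_i,
\qquad\kappa_j=\cos a_j.$$
If $a_j\le0$, each earlier member $i$ of the list has $-\pi\le a_i\le a_j\le0$
and $0\le\omega_i\le b_i\le b_j\le\pi/2$. If $a_j>0$, each later member has
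$0<a_j\le a_i\le\pi/2$ and $\omega_i\le b_i\le\omega_i+\pi\le2\pi-\omega_i$.
In both cases $\cos a_i\le\cos a_j$ and $\cos b_i\le\cos\omega_i$, so
$\kappa_i\le\kappa_j$ and $j$ is retained. The case $\omega_j=a_j$ follows by
reflection in the diagonal of the quadrant, which reverses the list and
exchanges $u(0)$ with $u(\pi/2)$. This proves the claim.

The retained constraints form $O(1)$ sequences of halfplanes sorted by slope,
or of congruent disks sorted by one coordinate of their centers. Each sequence
can be intersected in linear time by the standard stack scan. (For disks sorted
by abscissa, the upper semicircles are translates of one strictly concave
graph, so two of them cross at most once, in the order given by their centers.
The same holds for the lower semicircles.) Merging boundaries gives the
intersection $Q'$ of $K_I$ with all retained constraints.

If $Q$ is nonempty then $Q'=Q$. Otherwise a segment from $Q$ to $Q'\setminus Q$
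would leave $Q$ at a point of $Q'$ lying on the boundary of some constraint,
and by the claim that constraint is retained, a contradiction. We detect the
case of empty $Q$ by testing one point of $Q'$, if there is one, against all
constraints.
\end{proof}

It remains to subtract the lenses. Many of them may meet $Q$, but few meet it
along any one line.

\begin{lemma}\label{stab}
For any line $\ell$, at most $27$ marked edges have a lens meeting
$\ell\cap Q$.
\end{lemma}

\begin{proof}
It suffices to consider a segment $xy\subset Q$. A point in a lens sees its
edge at an angle greater than $\pi/3$, so at most ten edges have a lens
containing $x$ or $y$. We charge most of the others to rays from points of
$K_I$, each of which meets the boundary of $P_I$ only once.

Let a lens of edge $pq$, defined by the angle $\pi-\varepsilon$, contain a
point $z$ of $xy$ but neither endpoint. The line $xy$ meets the disk of this
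lens only between $x$ and $y$, and so misses the edge. Exchanging $x$ and $y$
if necessary, take the line to be horizontal, with $x$ to the left of $y$ and
the edge below. For $r$ on the line, write the direction from $r$ to a point
$v$ below it as $-\beta_r(v)$, where $0<\beta_r(v)<\pi$. This angle increases
as $r$ moves to the right. From $\beta_z(p)-\beta_z(q)\ge\pi-\varepsilon$ we
get $\beta_z(q)<\varepsilon$ and $\beta_z(p)>\pi-\varepsilon$. The direction
of $pq$ is $\psi=\angle zqp-\beta_z(q)$, so $|\psi|<\varepsilon$.

For an angle lens, $\varepsilon=\pi-\theta$ does not depend on the edge.
Suppose $\psi\le0$. Since $x\in Q$,
$$0\ge\psi=\pi-\angle xpq-\beta_x(p)>\varepsilon-\beta_x(p).$$
Thus $\beta_x(p)>\varepsilon>\beta_z(q)>\beta_x(q)$, and the edge is crossed
by a ray from $x$ at angle $\varepsilon$ to the segment. If $\psi\ge0$ the
same holds at $y$. Counting both sides of the line, there are four such rays.

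For a radius lens, $x\in D(pq)$ sees the edge at an angle greater than
$\varepsilon$. So at most seven edges have $\varepsilon>\pi/4$. Let
$\varepsilon\le\pi/4$. The center of the disk of the lens is at most $R$ below
the line. The center of $D(pq)$ is higher by $2R\cos\varepsilon\cos\psi$, and
so is more than $R\cos2\varepsilon\ge0$ above the line. As $x,y\in D(pq)$,
$$|xy|<2R\sin2\varepsilon=2|pq|\cos\varepsilon<2|pq|\cos\psi.$$
The projection of the edge onto the line is therefore longer than $|xy|/2$.
Its interior contains $z$, and hence contains $x$, $y$, or their midpoint. So
the edge is crossed by one of six perpendicular rays. The total is
$10+4+7+6=27$.
\end{proof}

\begin{lemma}\label{slabs}
In $O(m)$ time we can divide $Q$ by parallel lines into $O(m)$ cells of
constant complexity, and find for each open cell a list of $O(1)$ lenses that
includes every lens of a marked edge meeting it.
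\end{lemma}

\begin{proof}
Choose coordinates in which no straight side of $Q$ is vertical, and fix six
directions spaced $\pi/3$ apart. A ray from $Q$ in one of these directions
leaves $Q$ at one point and meets the boundary of $P_I$ at one point. As its
line is translated, both points move continuously and injectively, hence
monotonically, along their boundaries. By merging, we divide the part of
$\partial Q$ where these rays leave into $O(m)$ arcs, each labeled by the edge
that its rays hit. Do this for all six directions.

Cut $Q$ by vertical {\em walls} through its vertices and through the endpoints
of all these arcs; again merging puts the walls in order. The boundary of each
cell carries $O(1)$ labels, and we start its list with the lenses of the marked
edges among them. Now sweep from left to right, copying to each list those
lenses of the preceding list that meet the common wall inside $Q$. Then sweep
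likewise from right to left. By Lemma~\ref{stab} the lists keep constant size.

Suppose a lens of $e$ meets an open cell. Choose a point $x$ of the cell in the
interior of the lens. It sees $e$ at an angle greater than $\pi/3$, so one of
the six rays from $x$ hits the interior of $e$. After perturbing $x$, this ray
leaves $Q$ at a point $y$ that is on no wall. The cell at $y$ has label $e$.
The ray stays in the lens until it reaches $e$, so the lens meets every wall
between $y$ and $x$ inside $Q$. One of the sweeps therefore carries it to the
cell of $x$.
\end{proof}

\begin{theorem}\label{main}
The placement minimizing the maximum angle, the maximum circumradius, or any
other anchored criterion can be computed in $O(n)$ expected time.
\end{theorem}

\begin{proof}
The set $\sigma\cap\{F<t\}$ is open. By Lemma~\ref{Q}, it is nonempty exactly
when some open cell of Lemma~\ref{slabs} contains a point of $\sigma$ outside
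the lenses on its list. Each cell can be tested in constant time. With
Lemmas~\ref{build} and~\ref{slabs} this gives an $O(m)$ decision procedure,
and Lemma~\ref{reduce} completes the proof.
\end{proof}

\section{Quadrilateral Mesh Smoothing}

Now let each element be a convex quadrilateral $xabc$ with moving vertex $x$.
Its {\em inradius} is the radius of the largest disk that it contains. The
following was conjectured in~\cite{ABE}.

\begin{lemma}\label{inradius}
The points $x$ for which $xabc$ is strictly convex and has inradius at least
$r$ form a convex set.
\end{lemma}

\begin{proof}
Normalize so that $r=1$, $a=(0,0)$, $c=(L,0)$ with $L>0$, $x=(x_1,x_2)$ with
$x_2>0$, and $b=(b_1,b_2)$ with $b_2<0$. Put
$$A=\frac{x_1}{x_2},\quad C=\frac{L-x_1}{x_2},\quad
B=\frac{b_1}{b_2},\quad D=\frac{L-b_1}{b_2}.$$
Then $B+D<0$. The map $x\mapsto(A,C)$ is a projective bijection from the upper
halfplane to the halfplane $A+C>0$, so it preserves convexity in both
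directions. The quadrilateral is strictly convex when $A>B$ and $C>D$. We work
in the convex domain given by these three inequalities.

Let $S(T)=\sqrt{1+T^2}$. The quadrilateral contains a unit disk with center at
height $y$ exactly when
\begin{equation}\label{fit}
\max\{Ay+S(A),By+S(B)\}+\max\{Cy+S(C),Dy+S(D)\}\le L.
\end{equation}
Let $\lambda$ be the convex function obtained from $S$ by replacing its graph
over $[B,A]$ by a straight segment. Define $\mu$ in the same way from
$[-C,-D]$, and let $\Psi=\lambda+\mu$. The two terms of (\ref{fit}) are
$$\max_{T\in[B,A]}(Ty+\lambda(T))\quad\hbox{and}\quad
\max_{T\in[-C,-D]}(-Ty+\mu(T)).$$
By linear programming duality, the minimum of their sum over $y$ is the maximum
of $\Psi$ on the nonempty interval $J=[B,A]\cap[-C,-D]$. As $\Psi$ is convex,
this maximum is at most $L$ if and only if
$$\Psi\le L\hbox{ somewhere in }[B,\min J]
\quad\hbox{and}\quad
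\Psi\le L\hbox{ somewhere in }[\max J,-D].$$
Exchanging $a$ and $c$ exchanges these two conditions, so it suffices to show
that the first defines a convex set. Note that $\min J=\max\{B,-C\}$.

Suppose $2S(B)\le L$. Then the first condition is equivalent to $\Psi(B)\le L$:
if $-C\ge B$ both hold, and otherwise the interval is $\{B\}$. The value
$\Psi(B)=S(B)+\mu(B)$ is independent of $A$ and nondecreasing in $C$, so the
set is convex.

Suppose instead $2S(B)>L$. Then $\Psi(B)>L$, so the condition requires
$-C>B$. Write $A=\sinh\alpha$ and $B=\sinh\beta$. The slope of $\lambda$ on
$[B,A]$ is $\tanh\frac{\alpha+\beta}{2}=1-1/w(A)$, where
$$w(A)=\tfrac12(1+e^{\alpha+\beta})=\tfrac12\bigl(1+e^\beta(A+S(A))\bigr)$$
is a convex function of $A$. For $B\le T\le-C$ we have
$$\Psi(T)-L=N(T)-\frac{T-B}{w(A)},\qquad N(T)=S(B)+S(T)+T-B-L,$$
and $N$ is positive, increasing, and convex for $T\ge B$. So the condition
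reads
$$w(A)\le g(-C),\qquad g(s)=\max_{B\le T\le s}\frac{T-B}{N(T)}.$$
The derivative of $(T-B)/N$ is $(N-(T-B)N')/N^2$. Its numerator decreases and
its denominator increases. It therefore decreases as long as it is positive,
and once negative it stays negative. Hence $g'$, its positive part, is
nonincreasing. Since $w$ is convex and $g$ is concave, the set is convex.
\end{proof}

\begin{theorem}
In a quadrilateral mesh, the placement maximizing the minimum inradius, alone
or in a weighted maximum with the criteria of \cite[Theorem~2]{ABE}, can be
computed in $O(n)$ expected time. So can the placement minimizing the maximum
angle.
\end{theorem}

\begin{proof}
The inradius is continuous, so Lemma~\ref{inradius} extends to the closed set
of convex placements. Thus the first problem is a planar quasiconvex program,
which by \cite[Lemma~2]{ABE} is an LP-type problem of dimension at most five
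and is solved by~\cite{MSW}.

For the second, let $P$ be the polygon of diagonals $ac$. Bounds of
$\theta\le\pi$ on $\angle bax$ and $\angle bcx$ give halfplanes through $a$
and $c$. They keep the element convex, and imply the same bounds on
$\angle cax$ and $\angle acx$. The angle at $b$ is constant and can be
ignored. So the criterion is anchored, and Theorem~\ref{main} applies.
\end{proof}

\section{Solid Angles in Higher Dimensions}

Amenta et al.\ handled the solid angle at the moving point by a theorem of
Borell~\cite{Bor} and Brascamp and Lieb~\cite{BL}; see also
\cite[Lemma~3]{ABE}. We use it in the following form. Let $g$ be positive on an
open convex subset of $\R^k\times\R^k$, with $g^s$ convex for some
$-1/k<s<0$, and let the integrals $G(u)=\int g(u,y)\,dy$ over the sections of
this set be finite. Then $G^{s/(1+ks)}$ is convex. After a suitable central
projection, the same theorem handles the {\em exterior} solid angles, those at
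the fixed vertices.

\begin{lemma}\label{solid}
Let a simplex in $\R^d$, $d\ge2$, have a fixed facet and a moving vertex $x$
at height $h(x)>0$ above it. Let $\Omega(x)$ be its solid angle at a fixed
vertex $v$. Then $h/\Omega$ is a convex function of $x$, and each set
$\{\Omega\ge t\}$ is convex.
\end{lemma}

\begin{proof}
Put $v$ at the origin and the fixed facet in the hyperplane $x_d=0$. Let
$C\subset\R^{d-1}$ be the cone spanned by this facet, and write $x=h\,(u,1)$.
The cone spanned by the simplex meets the hyperplane $x_d=1$ in the translate
$u+C$. Projecting that hyperplane onto the unit sphere gives
$$\Omega=\int_C(1+|u+y|^2)^{-d/2}\,dy.$$
The power $s=-1/d$ of the integrand is $\sqrt{1+|u+y|^2}$, which is convex in
$(u,y)$. With $k=d-1$ we have $s/(1+ks)=-1$, so $1/\Omega$ is convex in $u$.
Its perspective function $h/\Omega$ is then convex in $x$. For $t>0$, the
condition $\Omega\ge t$ is the convex inequality $h/\Omega-h/t\le0$.
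\end{proof}

Solid angles in high dimensions are not algebraic. As with the interior solid
angles in~\cite{ABE}, linear time here means $O(n)$ expected primitive
operations, each testing one constraint or solving a subproblem of constant
size.

\begin{theorem}
In every constant dimension, the placement maximizing the minimum of all solid
angles, interior and exterior, alone or in a weighted maximum with the criteria
of \cite[Theorem~3]{ABE}, can be computed in linear time by quasiconvex
programming.
\end{theorem}

\begin{proof}
The feasible regions are convex by Lemma~\ref{solid} and
\cite[Theorem~4]{ABE}. For a positive bound they are also closed. Indeed,
suppose $x$ tends to a point $x_0$ in the hyperplane of the fixed facet. Some
fixed vertex has a positive barycentric coordinate at $x_0$; let $v$ be another
one. In the notation above $x_0\notin-C$, so $u+C$ recedes to infinity and the
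solid angle at $v$ tends to zero. After restriction to a bounding ball we thus
have a quasiconvex program, and \cite[Lemma~2]{ABE} applies.
\end{proof}

\section{Limits of Linear-Time Smoothing}

Quasiconvex criteria can be mixed freely, and one might hope for the same in
Theorem~\ref{main}. We now show that this is impossible.

Our lower bounds are for algebraic computation trees. We reduce from
{\em interval covering}: for a fixed $\delta>0$, given
$s_1,\dots,s_n\in[-\delta,\delta-2\delta/n]$, do the intervals
$[s_i,s_i+2\delta/n]$ cover $(-\delta,\delta)$? The positive instances are $n!$
isolated points. By Ben-Or's theorem~\cite{BO}, the set accepted by a tree of
depth $h$ has $2^{O(h+n)}$ components. Applying this to truncations of a
correct tree shows that at least half of the positive instances take
$\Omega(n\log n)$ steps. By averaging, the bound also holds for the expected
time of randomized algorithms that are always correct.

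Both reductions use the same observation. Let $\gamma$ be strictly concave on
$[-\delta,\delta]$, and let $\ell_i$ be the affine function that agrees with
$\gamma$ at the ends of the $i$th interval. Then $\ell_i>\gamma$ exactly
outside that interval. So the intervals fail to cover if and only if some
$(\xi,\zeta)$ satisfies
\begin{equation}\label{gap}
|\xi|<\delta,\qquad\gamma(\xi)<\zeta<\ell_i(\xi)\quad\hbox{for all }i.
\end{equation}

\begin{theorem}
Suppose each feasible region of a planar criterion is an intersection of $O(1)$
open halfplanes, open disks, and complements of closed disks. Then the optimal
placement can be computed in $O(n\log n)$ expected time. This is optimal, even
for a mixture of maximum angle and minimum area.
\end{theorem}

\begin{proof}
As in \cite[Theorem~5]{ABE}, lifting to a paraboloid turns the constraints of a
subproblem into $O(m)$ open halfspaces in $\R^3$. Intersect them within a
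bounding box in $O(m\log m)$ time~\cite{PM}, divide the result into $O(m)$
tetrahedra, and test the interior of each against the lift of $\sigma$.
Interiors suffice because a plane meets the paraboloid in a nowhere dense set.
Lemma~\ref{reduce} gives the upper bound.

For the lower bound, let $\delta$ be a small constant, $A=\delta/n$, and
$\theta=2\arctan3>3\pi/4$. We ask for a placement with all angles less than
$\theta$ and all areas greater than $A$. Start from the rectangle
$[-1,1]\times[-1/3,1]$. Near $\xi=0$, the angle lens of its bottom side is
bounded by the graph of $\gamma(\xi)=\sqrt{25/9-\xi^2}-5/3$.

Put $n$ equally spaced vertices on the top side, and assign to them the
halfplanes $\zeta<\ell_i(\xi)$. Add vertices $(1,0)$ and $(-1,0)$, with
halfplanes $\xi<\delta$ and $\xi>-\delta$. Follow each of these $n+2$ vertices
by a new short edge, parallel to the boundary of its halfplane and of length
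$2A/d$, where $d\approx1$ is the distance from the vertex to that boundary. The
triangle on this edge has area greater than $A$ exactly when the moving point
is in the assigned halfplane. Hence every feasible placement
satisfies~(\ref{gap}).

Conversely, a solution of (\ref{gap}) is within $O(\delta)$ of the origin. All
edges are within $O(\delta)$ of the sides of the rectangle in position and
direction, and those that are not short have length at least $1/(4n)$. So the
point is in the kernel, and all areas exceed $A$. The angle subtended by the
bottom side is less than $\theta$, and all other angles are at most
$3\pi/4+O(\delta)<\theta$. The placement is therefore feasible.
\end{proof}

In three dimensions the same difficulty arises with a single criterion.
Dihedral angles at fixed edges have halfspaces as feasible regions, but those
at moving edges do not~\cite{ABE}.

\begin{theorem}
In a tetrahedral mesh, maximizing the minimum dihedral angle, or the minimum
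sine of a dihedral angle, requires $\Omega(n\log n)$ time.
\end{theorem}

\begin{proof}
Use coordinates $(X,Y,Z)$, and let $o=(1,0,0)$. Fix a triangulated polyhedron
with $O(n)$ faces, with $o$ in its open kernel, and with $n+3$ disjoint special
edges. One of these joins $a_0=(0,0,0)$ to $c_0=(0,2,0)$. The others are very
short compared with their distance from $o$; of these, $n$ lie in the plane
$Z=0$ and two lie in $Y=0$. Such a polyhedron is obtained by subdividing edges
of a bipyramid with apexes $(1,0,\pm1)$.

For each special edge $ac$, let $b$ be the centroid of triangle $oac$. The two
faces at $ac$ lie on opposite sides of the plane $oac$. Replace one of them,
$acd$, by $abd$, $bcd$, and $abc$; we say below which one. The tetrahedra
$oabc$ are flat, and all other tetrahedra at $o$ are nondegenerate and
correctly oriented. We take $\delta$ and then $\theta$ sufficiently small,
depending on this polyhedron. The perturbations below then leave all sines in
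the nondegenerate tetrahedra greater than $\sin\theta$, for $x$ near $o$.

In a tetrahedron of volume $V$, the dihedral angle at an edge of length $l$
between faces of areas $A_1,A_2$ has sine $3Vl/(2A_1A_2)$. For a nondegenerate
tetrahedron $xabc$ close to $oabc$, the six sines are therefore nearly
proportional to
$$|oa|,\quad|oc|,\quad|ac|,\quad3|bo|,\quad3|ba|,\quad3|bc|.$$
For a short edge the smallest is at $ac$. For $a_0c_0$ these numbers are
$1,\sqrt5,2,\sqrt8,\sqrt5,\sqrt{17}$, so the smallest is at $xa_0$. Call the
corresponding angles {\em critical}. They are close to zero when $x$ is near
$o$, since $b$ projects into triangle $xac$.

For $a_0c_0$, choose $d$ below $Z=0$ and leave the three vertices in place, so
that valid placements have $Z>0$. At $x=X(1,\xi,\zeta)$ with $X,\zeta>0$ and
$|\xi|\le\delta$, the critical angle has tangent
$$\frac{|x|\,|\det(x,b_0,c_0)|}{(x\times b_0)\cdot(x\times c_0)}
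=\frac{\zeta\sqrt{1+\xi^2+\zeta^2}}{2-\xi+2\zeta^2}.$$
Let $\tau=\tan\theta$. By the implicit function theorem, for $\zeta\le3\tau$
this exceeds $\tau$ exactly when $\zeta>\gamma(\xi)$, where $\gamma/\tau$ tends
to $(2-\xi)/\sqrt{1+\xi^2}$ in the $C^2$ norm as $\tau\to0$. The limit has
second derivative $-2$ at zero, so $\gamma$ is strictly concave on
$[-\delta,\delta]$, and its secants satisfy $0<\ell_i<3\tau$ there. Since
$\gamma^2$ solves a quadratic equation, each $\ell_i$ takes constant time to
compute.

Assign to the short edges the halfspaces $Z<X\ell_i(Y/X)$ (read as linear
inequalities), $Y<\delta X$, and $Y>-\delta X$. The boundary of each is close
to the plane $oac$ of its edge. Choose $d$ on the forbidden side, project $a$,
$b$, and $c$ onto the boundary plane, and rotate $b$ about $ac$ through the
angle $\theta$ toward the forbidden side. For a valid placement, the critical
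angle at $ac$ now exceeds $\theta$ exactly when $x$ is in the assigned
halfspace. Points near $o$ that have $Z>0$ and lie in all these halfspaces give
every tetrahedron the correct orientation. Points just above $o$ are of this
kind, so the polyhedron is star-shaped.

A placement with all dihedral angles greater than $\theta$ lies in all the
halfspaces. It therefore has $X>0$ and satisfies (\ref{gap}). Conversely, if
$(\xi,\zeta)$ satisfies (\ref{gap}), then $x=(1,\xi,\zeta)$ is near $o$ and
all its critical angles exceed $\theta$. All sines then exceed $\sin\theta$,
so all angles exceed $\theta$. Either optimum thus decides interval covering.
\end{proof}

\section{Conclusions}

Maximum angle and circumradius can be optimized in linear expected time, and
the quadrilateral and higher-dimensional theorems of~\cite{ABE} hold without
their exceptions. Arbitrary mixtures and dihedral angles provably need more
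time.

Several questions remain. Our decision procedure is deterministic, but we do
not know how to make the optimization deterministic in linear time. Our method
does not cover maximizing the minimum perimeter, another nonconvex criterion
mentioned in~\cite{ABE}. For dihedral angles we have no matching upper bound.
Finally, the constants in Lemma~\ref{reduce} are large, and in practice it may
be better to combine the decision procedure with numerical bisection.

\end{document}
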